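\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\I}{\mathbb I}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Exact identification and sharp bounds from case series]
{Exact Identification and Sharp Bounds from Self-controlled Case Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self-controlled case series ($SCCS$) design estimates treatment effects from individuals who had an event. Perényi, Piccininni and Stensrud recently showed that it identifies a causal rate ratio in a continuous-time limit, provided that events are independent, do not affect later treatment, and respond homogeneously to treatment. We identify the same rate ratio exactly, at every time resolution, without the first two conditions. Homogeneity can also be dropped if and only if everyone is observed both inside and outside the risk window in each relevant stratum. Our main result allows, in addition, unknown time trends and censoring driven by events and unmeasured variables. For a homogeneous effect, we determine the identified set, which is an explicit interval. Under a simple condition on treatment timing, it shrinks to a point in continuous time, even if a substantial fraction of the cohort is censored. We also give bounds for heterogeneous effects, and find the minimax rate of estimation under such censoring.
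\end{abstract}

\maketitle

\section{Introduction}

A serious adverse event often changes what happens next. A patient who has a stroke may postpone a vaccination, never receive it, or die before the planned end of observation. This is a difficulty for the self-controlled case series ($SCCS$) design of \citet{F95}, which compares exposed and unexposed time within individuals who had an event.

\citet{PPS}, henceforth PPS, gave the design a general causal justification. Their Proposition 1 shows that a within-person contrast converges to the rate ratio of a target trial as time is divided ever more finely. Besides exchangeability, stationarity and positivity, it assumes vanishing event probabilities, conditionally independent events, no effect of events on later treatment, and a homogeneous effect. Follow-up is complete, with extensions to independent censoring and to a censoring hazard that is linear in the number of events.

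Several of these conditions have been relaxed within Poisson models. \citet{FW06} and \citet{Denz} allow arbitrary time trends when events affect neither treatment nor follow-up. For rare non-recurrent events, \citet{FWH09} allow event-dependent treatment, \citet{GW22} adapt that method to deaths caused by the event, and \citet{F11} model the time from the event to the end of observation.

Related ideas come from panel data econometrics. \citet{W99} showed that the conditional Poisson estimator needs only a correct multiplicative mean when outcomes do not affect treatment. In that setting, rarity and independence are thus known to be unnecessary. \citet{C92} and \citet{W97} derived moment equations that allow outcomes to affect treatment. For heterogeneous effects, \citet{CFHN} used the first period spent at each treatment level. \citet{B25} characterised identified averages by a linear system, and showed with two and three periods that effects among those who change treatment are identified.

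In this work, we first adapt these ideas to case-only sampling and obtain an exact version of the result of PPS under fewer assumptions (Proposition \ref{P:exact}). We then turn to event-dependent censoring, under which the moment equations fail. Our main result gives the identified set without a model for censoring (Proposition \ref{P:sharp}), and a criterion for it to be a point (Corollary \ref{C:point}). Finally, we treat heterogeneous effects under censoring or trends (Proposition \ref{P:het}), and determine how much precision censoring costs (Proposition \ref{P:rate}).

\section{The target trial}

We keep the estimand of PPS. For $k=1,\dots,t$, let $A_k\in\{0,1\}$ indicate vaccination and let $Y_k\in\{0,1,\dots\}$ count events. Overbars denote histories. A dose opens a risk window of known length $m\le t$. Thus, we set $v_k(\ov a_k)=1$ if $a_j=1$ for some $j$ with $k-m<j\le k$, and $v_k(\ov a_k)=0$ otherwise, and we write $V_k=v_k(\ov A_k)$. Let $Y_k^{\ov a_k}$ be the potential outcome under treatment $\ov a_k$ with censoring prevented. The target trial compares one dose at time $1$ with no dose.

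\begin{definition}[Cumulative rate ratio]
$$CRR_m=\frac{\sum_{k=1}^m E[Y_k^{(1,0,\dots,0)}]}{\sum_{k=1}^m E[Y_k^{(0,\dots,0)}]}.$$
\end{definition}

Throughout, potential outcomes have finite means and the denominator is positive.

\section{Data generation}

Individuals are independent and identically distributed. Let $T\in\{1,\dots,t\}$ be the last time point observed, and put $Y_k=0$ for $k>T$. Let $X$ collect the measured external covariates, such as date of birth. It takes finitely many values and determines the stratum $L_k$, such as an age group, at every time $k$. Let $U$ consist of $X$ and the unmeasured time-fixed covariates. We assume consistency: $Y_k=Y_k^{\ov a_k}$ when $T\ge k$ and $\ov A_k=\ov a_k$.

An individual is a case if $S=\sum_kY_k>0$. The probability $\pi=P(S>0)$ is positive and unknown. A case series reveals only the law $Q$ of the record $(X,T,\ov A_T,\ov Y_T)$ given $S>0$. The \emph{identified set} consists of the values of $CRR_m$ over all populations that satisfy the stated assumptions and give rise to $Q$.

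\begin{assumption}[Mean exchangeability]\label{A:ex}
For all $k$ and $\ov a_k$,
$$E[Y_k^{\ov a_k}\mid U,\ T\ge k,\ \ov A_k=\ov a_k]=E[Y_k^{\ov a_k}\mid U].$$
\end{assumption}

Assumption \ref{A:ex} does not condition on later treatment or later follow-up. It holds when events arise from independent errors but affect treatment and censoring in any way. It also holds when events are serially dependent but affect neither. It will usually fail if both complications are present.

\begin{assumption}[Stationarity up to a trend]\label{A:st}
There are functions $\beta_k>0$ and $\mu\ge0$ such that
$$E[Y_k^{\ov a_k}\mid U]=\beta_k(X)\,\mu(v_k(\ov a_k),L_k,U).$$
\end{assumption}

We say that there is \emph{no trend} if $\beta_k\equiv1$. The model of PPS satisfies both assumptions with no trend and $T=t$. These claims are verified in Appendix \ref{S:graph}, and all proofs are in Appendix \ref{S:proofs}.

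A \emph{history} of length $k$ is a pair $h=(x,\ov a_k)$. If $k<t$, its \emph{successors} are its two extensions of length $k+1$. An individual's \emph{final history} is $(X,\ov A_T)$. We write $v(h)=v_k(\ov a_k)$ and
$$\I_h=\I(X=x,\ T\ge k,\ \ov A_k=\ov a_k),\qquad e(h)=E_Q[Y_k\I_h].$$
Thus, $e(h)$ is the observable number of events per case that occur at history $h$.

\section{Identification}

\subsection{Exact identification}

Let $\tau_{v,k}=\min\{j\le T: V_j=v,\ L_j=L_k\}$, with $\min\emptyset=\infty$. We will use one or the other of the next two assumptions.

\begin{assumption}[Positivity for everyone]\label{A:pos}
Almost surely, $\tau_{v,k}<\infty$ for $v=0,1$ and all $k\le m$.
\end{assumption}

\begin{assumption}[Homogeneity]\label{A:hom}
For a constant $\theta_0$ and all $k$, $\mu(1,L_k,U)=\theta_0\,\mu(0,L_k,U)$ almost surely.
\end{assumption}

Assumption \ref{A:pos} is the time point positivity of PPS, imposed on every individual and every stratum that occurs in the target trial. It suits a cohort in which everyone is eventually vaccinated. Assumption \ref{A:hom} follows from their semi-invariance assumption. Together with Assumption \ref{A:st}, it gives $CRR_m=\theta_0$.

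When $T=t$, let $W_l=(V_j:L_j=l)$. A \emph{weight} is a family of functions $c_l(X,w)\ge0$ that vanish when the vector $w$ is constant or empty. Let $W_l^{k,v}$ be $W_l$ with all entries after time $k$ replaced by $1-v$, and define
$$Z_v=\sum_{k=1}^t\bigl\{c_{L_k}(X,W_{L_k}^{k,v})-c_{L_k}(X,W_{L_k}^{k-1,v})\bigr\}Y_k .$$

\begin{proposition}\label{P:exact}
Suppose that Assumptions \ref{A:ex} and \ref{A:st} hold with no trend.
\begin{enumerate}
\item Under Assumption \ref{A:pos},
\begin{equation}\label{E:first}
CRR_m=\frac{E_Q[\sum_{k=1}^mY_{\tau_{1,k}}]}{E_Q[\sum_{k=1}^mY_{\tau_{0,k}}]}.
\end{equation}
\item If $T=t$, then for every weight with $E_Q[Z_0]>0$,
\begin{equation}\label{E:weight}
\frac{E_Q[Z_1]}{E_Q[Z_0]}=\frac{E[\sum_lc_l(X,W_l)\mu(1,l,U)]}{E[\sum_lc_l(X,W_l)\mu(0,l,U)]}.
\end{equation}
Under Assumption \ref{A:hom}, this equals $CRR_m$. Such a weight exists whenever, for some $l$, there is positive probability that $W_l$ is not constant and $\mu(0,l,U)>0$.
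\item If Assumption \ref{A:pos} fails for $v=1$ and homogeneity is not imposed, the identified set contains every value above the true $CRR_m$. If it fails for $v=0$, the set contains every positive value below it. This holds even if the possible final histories are known.
\end{enumerate}
\end{proposition}

Part (ii) applies in the setting of Proposition 1 of PPS. It replaces their limit by an equality between $CRR_m$ and a functional of $Q$, without their rare event assumption, independence of events, or event-independent treatment. Parts (i) and (iii) determine when homogeneity can be removed as well. Formula \eqref{E:first} is a case-only form of the device of \citet{CFHN}, and \eqref{E:weight} extends the examples of \citet{B25} in closed form to any $t$.

\subsection{Event-dependent censoring and time trends}

We now allow both censoring and trends. Their sizes are limited by two parameters, $\eps\in[0,1]$ and $\Gamma\in[1,\infty]$.

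\begin{assumption}[Censoring and trend within strata]\label{A:sens}
\leavevmode
\begin{enumerate}
\item Given $X$, each stratum consists of consecutive time points.
\item $\theta_0>0$, and almost surely $\mu(0,L_k,U)$ is positive for all $k$ or zero for all $k$.
\item Whenever $k<t$ and $L_{k+1}=L_k$,
$$P(T=k\mid U,\ \ov A_k,\ T\ge k)\le\eps,\qquad \Gamma^{-1}\le\frac{\beta_{k+1}(X)}{\beta_k(X)}\le\Gamma .$$
\end{enumerate}
\end{assumption}

Part (i) holds for age groups, and part (ii) allows immune individuals. In part (iii), $\eps=1$ leaves censoring unrestricted and $\Gamma=\infty$ leaves the trend unrestricted. Nothing is imposed at the boundaries between strata. The censoring probability is averaged over the event history, so $\eps$ can be small even if every event ends follow-up immediately. A single stratum with $\Gamma=\infty$ covers the usual $SCCS$ mean model with arbitrary age effects.

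Let $\mathcal H_{k,x}$ be the set of histories $h=(x,\ov a_k)$ with $e(h)>0$. Call $(k,x)$ a \emph{step} if this set is non-empty, $k<t$, and $L_{k+1}=L_k$ when $X=x$. For $h\in\mathcal H_{k,x}$, let $e_=(h)$ and $e_{\ne}(h)$ be the sums of $e(h')$ over successors with $v(h')=v(h)$ and $v(h')\ne v(h)$, respectively. Define
$$R_\theta(h)=\frac{e_=(h)+\theta^{2v(h)-1}e_{\ne}(h)}{e(h)} .$$
This compares event counts at two adjacent times after removing a candidate effect $\theta$.

\begin{proposition}[The identified set]\label{P:sharp}
Under Assumptions \ref{A:ex}, \ref{A:st}, \ref{A:hom} and \ref{A:sens}, a value $\theta>0$ belongs to the identified set $\Theta$ if and only if the following holds. For each step $(k,x)$, there is $\gamma\in(0,\infty)$ with $\Gamma^{-1}\le\gamma\le\Gamma$ such that
\begin{equation}\label{E:sharp}
(1-\eps)\gamma\le R_\theta(h)\le\gamma\qquad\text{for all }h\in\mathcal H_{k,x},
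\end{equation}
where the second inequality is strict if $h$ is the final history with positive $Q$-probability.

The set $\Theta$ is an interval. When $\Gamma=1$, its closure in $(0,\infty)$ is given by
\begin{equation}\label{E:closed}
\frac{(1-\eps)e(h)-e_=(h)}{e_{\ne}(h)}\le\theta^{2v(h)-1}\le\frac{e(h)-e_=(h)}{e_{\ne}(h)}
\end{equation}
for all steps $(k,x)$ and all $h\in\mathcal H_{k,x}$ with $e_{\ne}(h)>0$.
\end{proposition}

For example, take $\Gamma=1$ and a single-dose vaccine. Let $h$ end on the last day of a risk window, and let $h'$ be its continuation to the next day, in the same stratum. Then \eqref{E:closed} reads
$$(1-\eps)\frac{e(h)}{e(h')}\le CRR_m\le\frac{e(h)}{e(h')}.$$
With $\Gamma=1$, the bounds are informative even when $\eps=1$. An exit from the window within a stratum gives a finite upper bound, and an entry gives a positive lower bound.

To describe the width of $\Theta$, let $\eps<1$. For a step $(k,x)$ and $h\in\mathcal H_{k,x}$, define the rate-weighted expected change in exposure,
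$$\delta(h)=\frac{E[\mu(0,L_k,U)(V_{k+1}-V_k)\I_h\I(T>k)]}{E[\mu(0,L_k,U)\I_h\I(T>k)]}.$$
If $\Gamma=1$, let $\eta$ be the largest value of $|\delta(h)|$. If $\Gamma>1$, let $\eta$ be the largest value of $|\delta(h)-\delta(\tilde h)|$ over pairs of histories at the same step. Put $\eta=0$ if there is no step.

\begin{corollary}[Point identification]\label{C:point}
Under the assumptions of Proposition \ref{P:sharp} with $\eps<1$, every $\theta\in\Theta$ satisfies
\begin{equation}\label{E:width}
\eta\Bigl\{1-\min\Bigl(\frac{\theta}{\theta_0},\frac{\theta_0}{\theta}\Bigr)\Bigr\}\le2\log\frac1{1-\eps}.
\end{equation}
If $\eta=0$ and $\Gamma\in\{1,\infty\}$, then $\Theta=(0,\infty)$. In particular, for $\eps=0$ and $\Gamma\in\{1,\infty\}$, the $CRR_m$ is point identified if and only if $\eta>0$.
\end{corollary}

For a single-dose vaccine, $\delta(h)=-1$ on the last day of the window and $\delta(h)\ge0$ otherwise. Hence $\eta\ge1$ as soon as, at some step, some cases are on the last day of their window and others are not. Now refine the time scale over a fixed period, as PPS do. If the censoring hazard is bounded, we can take $\eps=O(1/t)$, and \eqref{E:width} shows that $\Theta$ has width $O(1/t)$ on the log scale. Thus, identification in the continuous-time limit survives event-dependent treatment, event-dependent censoring and an arbitrary trend, all at once.

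When $\eps=0$, the conditions \eqref{E:sharp} reduce to moment equations of the kind studied by \citet{C92} and \citet{W97}. Corollary \ref{C:point} then states when they determine $\theta$ uniquely.

\subsection{Heterogeneous effects under censoring or trends}

For $0\le d<1$, let
$$F_v(d)=E_Q\Bigl[\sum_{k=1}^m(1-d)^{1-\tau_{v,k}}Y_{\tau_{v,k}}\Bigr],$$
where terms with $\tau_{v,k}=\infty$ are zero.

\begin{proposition}\label{P:het}
Suppose that Assumptions \ref{A:ex} and \ref{A:st} hold.
\begin{enumerate}
\item Let there be no trend, and let $P(T=k\mid U,\ov A_k,T\ge k)\le\eps<1$ for all $k<t$. Suppose that every final history is an initial segment of a member of a given set of histories of length $t$, each of which meets the condition in Assumption \ref{A:pos}. Then
$$\frac{F_1(0)}{F_0(\eps)}\le CRR_m\le\frac{F_1(\eps)}{F_0(0)}.$$
If every case has exactly one event, this interval is the identified set.
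\item Let the trend be arbitrary, $T=t$ and $m\ge2$, and let Assumptions \ref{A:pos} and \ref{A:sens}(i) hold. Let $B_k$ indicate a dose at one of the times $k-m+2,\dots,k$. Suppose that $E_Q[B_kY_k\mid X]>0$ whenever $L_{k+1}=L_k$. Then, for these $k$,
$$\frac{\beta_{k+1}(X)}{\beta_k(X)}=\frac{E_Q[B_kY_{k+1}\mid X]}{E_Q[B_kY_k\mid X]},$$
and $CRR_m$ is identified by \eqref{E:first} with each $Y_{\tau_{v,k}}$ multiplied by $\beta_k(X)/\beta_{\tau_{v,k}}(X)$.
\end{enumerate}
\end{proposition}

If $\eps$ is of order $1/t$ and first doses occur at times of order $t$, the interval in part (i) does not shrink to a point. The limiting identification in Corollary \ref{C:point} therefore relies on homogeneity. Part (ii) contrasts with the example of \citet{C22}, in which trends, heterogeneity and outcome-dependent treatment together prevent identification. The difference is that, once a window with $m\ge2$ has opened, an event cannot alter the next exposure.

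\section{Estimation}

Consider $n$ independent cases with $E_Q[S^2]<\infty$. Under Proposition \ref{P:exact}(ii) and homogeneity, the ratio $\hat\theta$ of the sample means of $Z_1$ and $Z_0$ satisfies, by the central limit theorem and Slutsky's lemma,
$$\sqrt n(\hat\theta-CRR_m)\to N\Bigl(0,\frac{E_Q[(Z_1-CRR_mZ_0)^2]}{E_Q[Z_0]^2}\Bigr)$$
in distribution. The same holds for the two sums in \eqref{E:first}.

Censoring changes this rate. Consider a single-dose vaccine, one stratum, no trend, $t\ge2m$ and $0<\eps\le1/(2m)$. Let $1\le b\le m$. For an individual vaccinated by time $t-2m+1$, let $N_1(b)$ count the events at the last $b$ time points of the window, and let $N_0(b)$ count those at the next $b$ time points. For other individuals, both counts are zero.

Fix $K\ge1$ and $0<\kappa\le1/2$. Let $\mathcal M$ be the class of such populations that satisfy Assumptions \ref{A:ex}, \ref{A:st}, \ref{A:hom} and \ref{A:sens}, with $\theta_0\in[1/2,2]$, $S\le K$ and $E_Q[N_1(m)]\ge\kappa$. Put
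$$b^*=\Bigl(\frac m{n\eps^2}\Bigr)^{1/3},\qquad b=\min(m,\lceil b^*\rceil),\qquad r=\max\Bigl\{\eps,\Bigl(\frac{m\eps}n\Bigr)^{1/3},n^{-1/2}\Bigr\}.$$
Let $\hat\theta_b$ be the ratio of the sample means of $N_1(b)$ and $N_0(b)$, truncated to $[1/2,2]$, and equal to $1$ if the denominator is zero.

\begin{proposition}[Minimax rate]\label{P:rate}
For each $\alpha\in(0,1)$, there is a constant $C$, depending only on $(K,\kappa,\alpha)$, such that
$$\sup_{\mathcal M}P\bigl(|\log\hat\theta_b-\log CRR_m|>Cr\bigr)\le\alpha .$$
Conversely, for $t=2m$, every estimator $\hat\theta$ satisfies
$$\sup_{\mathcal M}P\bigl(|\log\hat\theta-\log CRR_m|\ge r/8\bigr)\ge3/8 .$$
\end{proposition}

The quantity $m\eps$ bounds the fraction censored during one risk window. The rate $r$ is of order $n^{-1/2}$ exactly when $m\eps=O(n^{-1/2})$. In the continuous-time limit with $m\eps$ fixed, it is of order $n^{-1/3}$. The estimator is a local comparison of the kind used in regression discontinuity designs \citep{HTV}, and the lower bound uses the standard two-point method \citep[Chapter 2]{Tsy}.

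\section{Testing}

The two tests of PPS assume that events do not affect later treatment. Proposition \ref{P:exact}(ii) gives a test without this condition, under complete follow-up and no trend. The sharp null hypothesis implies Assumption \ref{A:hom} with $\theta_0=1$, so $D=Z_1-Z_0$ has mean zero under $Q$. If $0<E_Q[D^2]<\infty$, then $\sum_iD_i/(\sum_iD_i^2)^{1/2}$ is asymptotically standard normal. Under Assumption \ref{A:pos}, the difference of the sums in \eqref{E:first} tests the weaker hypothesis $CRR_m=1$ in the same way.

\section{Discussion}

Identification in the $SCCS$ design does not require rare events, and it allows either dependent events or event-dependent treatment. Homogeneity is needed to extrapolate to people who are never seen at both exposure levels. Event-dependent censoring leaves an interval, whose width is governed by the censoring probability per time point.

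Some limits remain. Sharpness is relative to our assumptions on means. Adding conditional independence of recurrent events, or restrictions across stratum boundaries, could narrow the interval in Proposition \ref{P:sharp}. The bounds in Proposition \ref{P:het}(i) are valid for recurrent events, but we have proved them sharp only for one event per case. Finally, comparisons at the edge of the risk window depend on its length being correctly specified.

\clearpage
\appendix
\begin{center}{\Large Supplementary Materials}\end{center}

\section{Graphical assumptions}\label{S:graph}

In the model of PPS, take $T=t$ and $X=\ov L_t$. Write $U_0$ for their unmeasured covariate, so that $U=(U_0,X)$. Consider the single world intervention graph \citep{RR} obtained from their Figure 1 by setting $\ov a_k$. The only random parents of $Y_k^{\ov a_k}$ are $U_0$ and $L_k$, and no treatment or covariate is its descendant. It is therefore independent of all treatments and covariates given $(U_0,L_k)$.

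This gives Assumption \ref{A:ex}, and also $E[Y_k^{\ov a_k}\mid U]=E[Y_k^{\ov a_k}\mid U_0,L_k]$. By their stationarity assumption, the last mean is a function of $(v_k(\ov a_k),L_k,U_0)$ alone, which is Assumption \ref{A:st} with no trend. Their semi-invariance gives Assumption \ref{A:hom}, with both sides zero in immune strata. Their positivity, holding with positive probability in a non-immune stratum, supplies the weight in Proposition \ref{P:exact}(ii). Parts (i) and (ii) of that proposition do not need $X$ to be finite if the weights are bounded.

More generally, let $Y_k^{\ov a_k}=f_k(v_k(\ov a_k),U,\zeta_k)$, where $(\zeta_1,\dots,\zeta_t)$ is independent of $U$ and the errors for treatment and censoring, taken jointly. Let treatment and censoring be arbitrary functions of $U$, the past and their own errors. The event $\{T\ge k,\ov A_k=\ov a_k\}$ then involves the outcome errors only through $\zeta_1,\dots,\zeta_{k-1}$. Hence Assumption \ref{A:ex} holds if the $\zeta_k$ are mutually independent. If treatment and censoring ignore past outcomes, this event does not involve the outcome errors, and they may be dependent.

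\section{Proofs}\label{S:proofs}

\subsection{Two lemmas}

\begin{lemma}\label{L:mean}
Under Assumptions \ref{A:ex} and \ref{A:st}, for bounded functions $\phi_j=\phi_j(X,\ov A_j)$,
$$\pi E_Q\Bigl[\sum_{j\le T}\phi_jY_j\Bigr]=E\Bigl[\sum_{j\le T}\phi_j\beta_j(X)\mu(V_j,L_j,U)\Bigr].$$
In particular, $\pi e(h)=\beta_k(x)E[\mu(v(h),L_k,U)\I_h]$ for $h=(x,\ov a_k)$. Moreover, almost surely, $Y_j>0$ implies $\mu(V_j,L_j,U)>0$.
\end{lemma}

\begin{proof}
Consistency and the two assumptions give
$$E[Y_j\mid U,\ov A_j,T\ge j]=\beta_j(X)\mu(V_j,L_j,U).$$
This proves the last claim. The sum $\sum_{j\le T}\phi_jY_j$ vanishes when $S=0$, so its population mean is $\pi$ times its mean under $Q$. Iterated expectation gives the identity.
\end{proof}

The second lemma builds a population around a given collection of cases. For a function $p$ on histories, put $z_p(h)=p(h)-\sum_{h'}p(h')$. The sum is over the successors of $h$, and is empty at length $t$.

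\begin{lemma}\label{L:build}
Let $\nu$ be a finite measure on records with $S>0$. Suppose that $p\ge0$ and $\lambda_k(x,v)\in[0,1]$ satisfy, for every $h=(x,\ov a_k)$,
$$z_p(h)\ge\nu(\text{final history is }h),\qquad\int Y_k\I_h\,d\nu=\lambda_k(x,v(h))\,p(h).$$
Then there is a finite measure on records and consistent potential outcomes such that
\begin{enumerate}
\item the records with $S>0$ have measure $\nu$;
\item the mass reaching $h$ is $p(h)$, and the mass with final history $h$ is $z_p(h)$;
\item the mean of $Y_k^{\ov a_k}$ is $\lambda_k(x,v_k(\ov a_k))$, both given $X=x$ and given any history of length $k$ with $X=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $h$, add to $\nu$ the event-free record with final history $h$, with mass $z_p(h)-\nu(\text{final history is }h)$. This gives (i). It also gives (ii), since the sum of $z_p$ over $h$ and all its extensions telescopes to $p(h)$. The added records contain no events, so the mean of $Y_k$ given $h$ is $\lambda_k(x,v(h))$.

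Set $Y_k^{\ov a_k}=Y_k$ if $T\ge k$ and $V_k=v_k(\ov a_k)$. Otherwise, draw $Y_k^{\ov a_k}$ from the Bernoulli law with mean $\lambda_k(X,v_k(\ov a_k))$, independently of the record given $X$. Consistency holds. The mean is $\lambda_k(x,v_k(\ov a_k))$ on every history of length $k$ with $X=x$, and also on $\{X=x,T<k\}$. This proves (iii).
\end{proof}

\subsection{Proof of Proposition \ref{P:exact}}

\begin{proof}
Write $\Psi_v=\sum_{k\le m}E[\mu(v,L_k,U)]$, so that $CRR_m=\Psi_1/\Psi_0$.

(i) On $\{T\ge j\}$, the indicator $\phi_j=\I(\tau_{v,k}=j)$ is a function of $(X,\ov A_j)$. It vanishes unless $(V_j,L_j)=(v,L_k)$, and $\sum_{j\le T}\phi_j=1$ by Assumption \ref{A:pos}. Lemma \ref{L:mean} gives $\pi E_Q[Y_{\tau_{v,k}}]=E[\mu(v,L_k,U)]$. Sum over $k\le m$ and take the ratio.

(ii) The coefficient of $Y_k$ in $Z_v$ is a function of $(X,\ov A_k)$. It vanishes if $V_k=1-v$, because then $W_{L_k}^{k,v}=W_{L_k}^{k-1,v}$. Also, $W_l^{k,v}=W_l^{k-1,v}$ when $L_k\ne l$. The coefficients in stratum $l$ therefore sum to
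$$c_l(X,W_l^{t,v})-c_l(X,W_l^{0,v})=c_l(X,W_l),$$
since $W_l^{0,v}$ is constant. Lemma \ref{L:mean} gives $\pi E_Q[Z_v]=E[\sum_lc_l(X,W_l)\mu(v,l,U)]$. This proves \eqref{E:weight}, whose right side is $\theta_0$ under Assumption \ref{A:hom}. For the last claim, take $c_l(X,w)=\I(w\text{ contains both }0\text{ and }1)$.

(iii) Choose a final history of positive probability on which $\tau_{v,k}=\infty$ for some $k\le m$, and let $l$ be the value of $L_k$ on it. Introduce a new type $u^*$ that always has this final history. Let its potential outcome at time $j$ be $\I(v_j(\ov a_j)=v,\ L_j=l)$. This type satisfies Assumptions \ref{A:ex} and \ref{A:st} with no trend, and it never has an observed event.

Mixing it into the population with proportion $w\in[0,1)$ leaves $Q$ unchanged. It changes $\Psi_v$ to $(1-w)\Psi_v+wn_l$, where $n_l=\#\{j\le m:L_j=l\}\ge1$, and it changes $\Psi_{1-v}$ to $(1-w)\Psi_{1-v}$. Varying $w$ gives all the stated values.
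\end{proof}

\subsection{Proof of Proposition \ref{P:sharp}}

\begin{proof}
Call an individual non-immune if $\mu(0,L_k,U)>0$ for all $k$. By Lemma \ref{L:mean} and Assumption \ref{A:sens}(ii), almost every case is non-immune. Consequently, $e(h)>0$ if and only if cases reach $h$ with positive probability. In particular, if $e(h)=0$, then $e$ vanishes on all extensions of $h$, and no case has final history $h$.

\emph{Necessity.} Take any population satisfying the assumptions, with effect $\theta$ and case law $Q$. Fix a step $(k,x)$ and $h\in\mathcal H_{k,x}$, and write $\mu_0=\mu(0,L_k,U)$. Lemma \ref{L:mean} gives
\begin{align*}
\pi\,\theta^{-v(h)}e(h)&=\beta_k(x)E[\mu_0\I_h],\\
\pi\sum_{h'}\theta^{-v(h')}e(h')&=\beta_{k+1}(x)E[\mu_0\I_h\I(T>k)],
\end{align*}
where $h'$ runs over successors. Dividing, we obtain
$$R_\theta(h)=\frac{\beta_{k+1}(x)}{\beta_k(x)}\Bigl\{1-\frac{E[\mu_0\I_h\I(T=k)]}{E[\mu_0\I_h]}\Bigr\}.$$
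The last fraction lies in $[0,\eps]$ by Assumption \ref{A:sens}(iii). It is positive if cases have final history $h$ with positive probability, because cases are non-immune. Thus \eqref{E:sharp} holds with $\gamma=\beta_{k+1}(x)/\beta_k(x)$.

\emph{Sufficiency.} Suppose that $\theta$ satisfies the condition, with constants $\gamma_{k,x}$. Put $\beta_1(x)=1$. Put $\beta_{k+1}(x)=\gamma_{k,x}\beta_k(x)$ if $(k,x)$ is a step, and $\beta_{k+1}(x)=\beta_k(x)$ otherwise. For $h=(x,\ov a_k)$ with $L_k=l$, define
$$g(h)=\frac{e(h)}{\beta_k(x)\theta^{v(h)}},\qquad p(h)=C_{l,x}\,g(h),\qquad\lambda_k(x,v)=\frac{\beta_k(x)\theta^v}{C_{l,x}},$$
with positive constants $C_{l,x}$ to be chosen. Then $e(h)=\lambda_k(x,v(h))p(h)$. To apply Lemma \ref{L:build} with $\nu=Q$, we need $\lambda_k\le1$ and
\begin{equation}\label{E:dom}
z_p(h)\ge Q(\text{final history is }h).
\end{equation}

If $e(h)=0$, both sides of \eqref{E:dom} vanish. If $e(h)>0$ and $k$ is not the last time point of stratum $l$, then
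\begin{equation}\label{E:z}
z_p(h)=C_{l,x}\,g(h)\{1-R_\theta(h)/\gamma_{k,x}\}.
\end{equation}
This is non-negative, and it is positive whenever the right side of \eqref{E:dom} is. So \eqref{E:dom} holds for all large $C_{l,x}$. If $e(h)>0$ and $k$ is the last time point of stratum $l$, then $z_p(h)$ is $C_{l,x}g(h)$ minus a term that involves only the constant of the next stratum, if there is one. There are finitely many histories, and no stratum recurs. We can therefore choose the constants backwards from the last stratum, each large enough for \eqref{E:dom} and $\lambda_k\le1$.

Normalise the measure from Lemma \ref{L:build}, and take $U=X$ and $\mu(v,l,x)=\theta^v/C_{l,x}$. This population has case law $Q$. It satisfies Assumptions \ref{A:ex}, \ref{A:st} and \ref{A:hom}, with $CRR_m=\theta$. By \eqref{E:z}, its censoring probability within a stratum is $z_p(h)/p(h)=1-R_\theta(h)/\gamma_{k,x}\le\eps$. The rest of Assumption \ref{A:sens} holds by construction.

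\emph{Shape.} At each step, the condition places finitely many bounds on $\gamma$. The lower bounds are $0$, $\Gamma^{-1}$ and the $R_\theta(h)$, some of them strict. The upper bounds are $\Gamma$, if finite, and the $R_\theta(h)/(1-\eps)$, if $\eps<1$. A suitable $\gamma$ exists if and only if each upper bound minus each lower bound is non-negative, and is positive when the lower bound is strict.

Each bound has the form $a+a'\theta$ or $a+a'/\theta$ with $a'\ge0$. Hence each difference is constant or strictly monotone in $\theta$, and $\Theta$ is an intersection of intervals. Moreover, if $\theta_1$ satisfies all the inequalities weakly, then every point strictly between $\theta_1$ and $\theta_0\in\Theta$ lies in $\Theta$. The closure is therefore obtained by making all inequalities weak. For $\Gamma=1$, we have $\gamma=1$. Constraints with $e_{\ne}(h)=0$ do not involve $\theta$ and hold at $\theta_0$, and the others rearrange to \eqref{E:closed}.
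\end{proof}

\subsection{Proof of Corollary \ref{C:point}}

\begin{proof}
By Lemma \ref{L:mean},
$$|\delta(h)|=\frac{\theta_0^{2v(h)-1}e_{\ne}(h)}{e_=(h)+\theta_0^{2v(h)-1}e_{\ne}(h)},$$
with $\delta(h)\ge0$ if $v(h)=0$ and $\delta(h)\le0$ if $v(h)=1$. Put $\xi=\theta_0/\theta$. Then
\begin{equation}\label{E:factor}
R_\theta(h)=R_{\theta_0}(h)f_\xi(\delta(h)),\qquad
f_\xi(y)=\begin{cases}1+y(\xi-1),&0\le y\le1,\\ 1+y(1-1/\xi),&-1\le y\le0.\end{cases}
\end{equation}
For $\xi\ge1$, the derivative of $\log f_\xi$ is at least $1-1/\xi$ on both pieces. Since $f_\xi(y)=f_{1/\xi}(-y)$, it follows for every $\xi>0$ that
$$|\log f_\xi(y)-\log f_\xi(y')|\ge|y-y'|\{1-\min(\xi,1/\xi)\}.$$

Let $\theta\in\Theta$. For $h$ and $\tilde h$ at the same step, \eqref{E:sharp} places both $R_\theta(h)/R_\theta(\tilde h)$ and $R_{\theta_0}(h)/R_{\theta_0}(\tilde h)$ in $[1-\eps,(1-\eps)^{-1}]$. By \eqref{E:factor},
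$$|\log f_\xi(\delta(h))-\log f_\xi(\delta(\tilde h))|\le-2\log(1-\eps),$$
which proves \eqref{E:width} for $\Gamma>1$. For $\Gamma=1$, both $R_\theta(h)$ and $R_{\theta_0}(h)$ lie in $[1-\eps,1]$, and we compare $f_\xi(\delta(h))$ with $f_\xi(0)=1$ instead.

Suppose that $\eta=0$. If $\Gamma=1$, then $R_\theta=R_{\theta_0}$ for every $\theta$. If $\Gamma=\infty$, the factor $f_\xi(\delta(h))$ is common to all histories at a step and can be absorbed into $\gamma$. In both cases, every $\theta>0$ satisfies the condition of Proposition \ref{P:sharp}.
\end{proof}

\subsection{Proof of Proposition \ref{P:het}}

\begin{proof}
(i) \emph{Validity.} Fix $v$ and $k\le m$, and write $\tau=\tau_{v,k}$. Let $f_j=P(\tau=j\mid U)$ and $g_j=P(\tau\ge j,\ T\ge j\mid U)$, so that $g_1=1$ and $g_{t+1}=0$. The censoring bound gives $g_{j+1}\ge(1-\eps)(g_j-f_j)$ for $j<t$. This also holds for $j=t$, because $T=t$ implies $\tau\le t$. Therefore
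$$\sum_jf_j\le1=\sum_{j=1}^t\bigl\{(1-\eps)^{1-j}g_j-(1-\eps)^{-j}g_{j+1}\bigr\}\le\sum_j(1-\eps)^{1-j}f_j .$$
Multiply by $\mu(v,L_k,U)$, take expectations, and sum over $k\le m$. Lemma \ref{L:mean} gives $\pi F_v(0)\le\Psi_v\le\pi F_v(\eps)$. Since $\Psi_0>0$, we have $F_0(\eps)>0$ and hence $F_0(0)>0$. The bounds follow.

\emph{Sharpness.} Fix $d_0,d_1\in[0,\eps]$. For $s=(v,l)$, let $Q_s$ be the restriction of $Q$ to cases whose event occurs at a time $j$ with $(V_j,L_j)=s$. Then $Q=\sum_sQ_s$. Say that a history \emph{enters} $s$ if its last time point is its first one with $(V_j,L_j)=s$. For $h$ of length $|h|$, define
$$p_s(h)=\begin{cases}E[\mu(v,l,U)\I_h]/\pi,&\text{if $h$ has visited $s$},\\[2pt]
\sum_{\tilde h}(1-d_v)^{|h|-|\tilde h|}e(\tilde h),&\text{otherwise},\end{cases}$$
where $\tilde h$ runs over the extensions of $h$ that enter $s$. By Lemma \ref{L:mean}, $p_s(h)=e(h)$ when the last time point of $h$ is in $s$.

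If $h$ has not visited $s$, then $z_{p_s}(h)=d_vp_s(h)$. If it has, then
$$z_{p_s}(h)=E[\mu(v,l,U)\I_h\I(T=|h|)]/\pi,$$
which is at most $\eps p_s(h)$ when $|h|<t$. Cases counted by $Q_s$ have visited $s$ and have $\mu(v,l,U)>0$, so $z_{p_s}$ is positive at their final histories.

For a sufficiently large $C\ge1$, Lemma \ref{L:build} therefore applies to $\nu=Q_s$ and $p=Cp_s$, with $\lambda_j(x,v')=\I((v',L_j)=s)/C$. Add the resulting measures over $s$, normalise, and take $U=(X,s)$. This population has case law $Q$ and uses only histories that were already possible. It satisfies all the assumptions of part (i).

Up to the normalising constant, its value of $\Psi_v$ is
$$\sum_x\sum_{k\le m}\sum_{a_1}p_{(v,L_k)}(x,a_1)=F_v(d_v),$$
where $L_k$ is evaluated at $x$. So its rate ratio is $F_1(d_1)/F_0(d_0)$. By continuity, this takes every value in the stated interval.

(ii) If $B_k=1$, then $V_k=V_{k+1}=1$. When $L_{k+1}=L_k$, Lemma \ref{L:mean} gives, for $j=k$ and $j=k+1$,
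$$\pi E_Q[B_kY_j\I(X=x)]=\beta_j(x)E[B_k\,\mu(1,L_k,U)\I(X=x)].$$
Dividing proves the first claim. Since strata consist of consecutive time points, multiplying these ratios identifies $\beta_k(X)/\beta_j(X)$ whenever $L_j=L_k$. Finally, Lemma \ref{L:mean} with $\phi_j=\I(\tau_{v,k}=j)\beta_k(X)/\beta_j(X)$ gives
$$\pi E_Q\bigl[Y_{\tau_{v,k}}\,\beta_k(X)/\beta_{\tau_{v,k}}(X)\bigr]=E[\beta_k(X)\mu(v,L_k,U)].$$
Sum over $k\le m$ and take the ratio.
\end{proof}

\subsection{Proof of Proposition \ref{P:rate}}

\begin{proof}
\emph{Upper bound.} For $1\le i\le2m$, let
$$w_i=\pi^{-1}\sum_{s=1}^{t-2m+1}E[\mu(0,L_1,U)\I(T\ge s+i-1,\ A_s=1)].$$
Then $(1-\eps)w_i\le w_{i+1}\le w_i$, and Lemma \ref{L:mean} gives
$$E_Q[N_1(b)]=\theta_0\sum_{i=m-b+1}^mw_i,\qquad E_Q[N_0(b)]=\sum_{i=m+1}^{m+b}w_i .$$
The ratio of these means lies in $[\theta_0,\theta_0(1-\eps)^{-b}]$. Its logarithm is thus within $2b\eps$ of $\log\theta_0$. Also, $w_1\ge\kappa/(2m)$ and $w_i\ge(1-\eps)^{2m}w_1\ge w_1/4$. Hence both means are at least $\kappa b/(16m)$.

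Since $N_v(b)\le K$, its variance is at most $K$ times its mean. Put $\rho^2=32Km/(\alpha\kappa nb)$. By Chebyshev's inequality, with probability at least $1-\alpha$, both sample means have relative error at most $\rho$. If $\rho\le1/2$, this gives
$$|\log\hat\theta_b-\log\theta_0|\le2b\eps+4\rho .$$
If $\rho>1/2$, the same bound holds because truncation limits the error to $\log4$. Finally, $b\eps\le\eps+b^*\eps\le2r$, and
$$\Bigl(\frac m{nb}\Bigr)^{1/2}\le\max\Bigl\{n^{-1/2},\Bigl(\frac m{nb^*}\Bigr)^{1/2}\Bigr\}\le r .$$

\emph{Lower bound.} Let $U$ be constant, and vaccinate everyone at time $1$. Take $\theta\in[1,2]$ and a sequence $p_1=1,p_2,\dots,p_{2m}$ with $1-\eps\le p_{j+1}/p_j<1$. Let the potential outcomes be independent Bernoulli variables with means $\lambda\theta^v$, and end follow-up at the first event. For small $\lambda>0$, we can censor event-free individuals at random so that $P(T\ge j)=p_j$. Assumptions \ref{A:ex}, \ref{A:st}, \ref{A:hom} and \ref{A:sens} hold. A case's record is determined by its event time $j$, whose probability is proportional to $\theta^{\I(j\le m)}p_j$.

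As the baseline, take $\theta=1$ and $p_j=\exp\{-\eps(j-1)/2\}$. Its event time law $q$ has $q_j\le\exp(1/2)/(2m)\le1/m$ and $\sum_{j\le m}q_j\ge1/2$. We use two alternatives with $\theta=\exp(\Delta)$. Each has an event time law $q'_j\propto q_j\exp(-\Delta g_j)$.
\begin{enumerate}[label=(\alph*)]
\item Take $\Delta=1/(4\sqrt n)$ and keep $p$. Then $g_j=\I(j>m)$.
\item Take $\Delta=b\eps/4$ and $p'_j=p_j\exp[\Delta\min\{1,(j-m)_+/b\}]$. The ratios $p'_{j+1}/p'_j$ lie in $[\exp(-\eps/2),\exp(-\eps/4)]$, so they are admissible. Here $g_j=1-(j-m)/b$ for $m<j<m+b$, and $g_j=0$ otherwise.
\end{enumerate}
In both cases, $\Delta\le1/4$, $g\ge0$, and $g_j=0$ for $j\le m$. Hence $\sum_{j\le m}q'_j\ge1/2$, and all three populations belong to $\mathcal M$.

The Kullback--Leibler divergence satisfies
$$\mathrm{KL}(q,q')=\Delta E_q[g]+\log E_q[\exp(-\Delta g)]\le\Delta^2E_q[g^2]/2,$$
by $\log y\le y-1$ and $\exp(-y)\le1-y+y^2/2$ for $y\ge0$. In case (a), $n\,\mathrm{KL}\le1/32$. In case (b), $E_q[g^2]\le(b-1)/m$, so
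$$n\,\mathrm{KL}\le\frac{b^2(b-1)}{32(b^*)^3}\le\frac18 .$$
The last step is trivial for $b=1$, and otherwise follows from $b\le2(b-1)$ and $b-1<b^*$.

By Pinsker's inequality, the laws of $n$ cases under the baseline and either alternative are within $1/4$ in total variation. Any estimator of $\log\theta$ therefore errs by at least $\Delta/2$, with probability at least $3/8$, under one of the two.

It remains to show that one alternative has $\Delta\ge r/4$. If $b^*\le m$, then $b\eps\ge\max\{\eps,(m\eps/n)^{1/3}\}$, and the larger of the two values of $\Delta$ suffices. If $b^*>m$, then $m\eps<n^{-1/2}$, so $r=n^{-1/2}$ and case (a) suffices.
\end{proof}

\end{document}
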